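\documentclass[12pt,a4paper]{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{{\mathfrak C}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Ls}{\equiv_{\mathrm{Ls}}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\autf}{Autf}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Absoluteness of the Ellis group via one idempotent]{Boundedness and absoluteness of the Ellis group via one idempotent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Automorphism group, Ellis semigroup, Ellis group, $\tau$-topology, absoluteness}
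\subjclass[2020]{03C45, 37B05}

\begin{document}

\begin{abstract}
Let $\C$ be a monster model of a complete theory $T$, and let $X$ be a partial type over $\emptyset$ in any number of variables. Krupi\'nski, Newelski and Simon proved that the Ellis group of the $\aut(\C)$-flow $S_X(\C)$ has bounded size and that, together with its $\tau$-topology, it is independent of $\C$. We give a short proof, with the optimal bound $\beth_3(|T|)$. It rests on one observation: the whole Ellis semigroup computed over a suitable small submodel is isomorphic to $eEe$, where $E$ is the Ellis semigroup computed over $\C$ and $e\in E$ is an idempotent. Contents of types, definability patterns and cores are not needed. The same idempotent yields the companion theorem on minimal left ideals.
\end{abstract}

\maketitle

\section{Introduction}

The automorphism group of a model acts on the spaces of types over that model, so these spaces can be studied by the methods of topological dynamics. Krupi\'nski, Pillay and Rzepecki \cite{KPR} used the Ellis group of such a flow to analyze Lascar Galois groups and strong types. This group is defined from a monster model, and it is not clear from the definition that it is an invariant of the theory. That it is one is the main result of Krupi\'nski, Newelski and Simon \cite{KNS}.

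Let us fix the setting. Throughout, $T$ is a complete, possibly many-sorted theory. A \emph{monster model} $\C$ is $\kappa$-saturated and strongly $\kappa$-homogeneous for a strong limit cardinal $\kappa>|T|$, and \emph{bounded} means smaller than $\kappa$. More generally, call a model \emph{good} if it is $\aleph_0$-saturated and strongly $\aleph_0$-homogeneous. Let $X$ be a $\emptyset$-type-definable subset of a product of sorts, that is, a partial type over $\emptyset$ in variables $\bar x$. There is no restriction on the length of $\bar x$. For a model $M$, the space $S_X(M)$ of complete types over $M$ containing $X$ is an $\aut(M)$-flow. We write $E_M$ for its Ellis semigroup.

\begin{thm}\label{thm:group}
The Ellis group of the flow $S_X(M)$, as a group with the $\tau$-topology, is the same up to isomorphism for all good models $M$, and its size is at most $\beth_3(|T|)$. In particular, the Ellis group of $S_X(\C)$ is bounded and independent of the monster model $\C$.
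\end{thm}

We know of three earlier proofs of absoluteness. The one in \cite{KNS} treats monster models and gives the bound $\beth_5(|T|)$. It introduces contents of tuples of types, and uses two transfinite stabilization arguments to build matching closed sets of types over two models. Hrushovski \cite[Appendix A]{Hr} presented the Ellis group as the automorphism group of the core for infinitary definability patterns. He obtained the bound $\beth_3(|T|)$ and showed that it is optimal; see also \cite{Se} for positive logic. The most direct argument, and the closest to ours, is that of Krupi\'nski and Portillo \cite[Section 2]{KP}, which was inspired by Simon's notes on \cite{Hr} and covers all good models. They put the patterns structure on $S_X(M)$, identify the Ellis group with the automorphism group of a substructure, identify the $\tau$-topology with the so-called ipp-topology on that group, and prove that the substructure does not depend on $M$.

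Each of these proofs represents the Ellis group by permutations of an auxiliary set, and then has to compare the auxiliary sets and to express the $\tau$-topology in terms of them. We omit these steps by comparing the Ellis semigroups themselves. Section \ref{sec:idempotent} proves the following.

\begin{prop}\label{prop:corner}
If $M\prec N$ are good models, then there is an idempotent $e\in E_N$ such that the semigroups $eE_Ne$ and $E_M$ are isomorphic.
\end{prop}

The idempotent is a limit of automorphisms whose inverses move larger and larger finite subsets of $N$ into $M$. In Section \ref{sec:group} we deduce Theorem \ref{thm:group}. The semigroup $eE_Ne$ contains an Ellis group of $S_X(N)$, the $\tau$-topology is transferred straight from its definition, and the bound is just the size of $E_M$ for a small $M$. The length of $\bar x$ plays no role anywhere.

Some ingredients have precedents. Our $e$ has the form $sr$, where $r\colon S_X(N)\to S_X(M)$ is restriction and $s$ is a section of $r$ whose values are strong heirs in the sense of \cite{KNS}. Sections of this kind are used in \cite{KNS} to preserve contents, and in \cite{KP} as morphisms of patterns structures. For definable groups, Malinowski and Newelski \cite[Section 2]{MN}, continuing earlier work of Newelski, relate Ellis semigroups by composing with restriction and a weak heir section. Passing from an idempotent to a minimal idempotent below it is standard semigroup theory \cite[Chapter 1]{HS}. What appears to be new is the use of $sr$ as an idempotent of $E_N$, which gives Proposition \ref{prop:corner} and the resulting proof.

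In Section \ref{sec:ideals}, which is not needed for Theorem \ref{thm:group}, the same idempotent gives the second general theorem of \cite{KNS}.

\begin{thm}\label{thm:ideals}
Suppose that the minimal left ideals of $E_\C$ are bounded for some monster model $\C$. Then:\\
i) For every monster model, the minimal left ideals have size at most $\beth_3(|T|)$.\\
ii) For any monster models $\C_1$ and $\C_2$, each minimal left ideal of $E_{\C_1}$ is isomorphic as a semigroup to a minimal left ideal of $E_{\C_2}$.
\end{thm}

\section{Some preliminaries}\label{sec:prelim}

By a flow we mean a group $G$ acting by homeomorphisms on a compact Hausdorff space $Y$. Its \emph{Ellis semigroup} $E$ is the closure in $Y^Y$ of the set of maps given by elements of $G$. We use the same letter for an element of $G$ and the map it gives, and we write composition of maps as juxtaposition. The map $\eta\mapsto\eta\xi$ is continuous for every $\xi\in E$, and $\eta\mapsto\sigma\eta$ is continuous for every $\sigma\in G$.

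The next fact is the classical theory on which the definition of the Ellis group rests. See \cite{Gl}, \cite[Subsection 1.1]{KPR}, or \cite[Appendix A]{Rz}.

\begin{fct}\label{fct:ellis}
Every left ideal of $E$ contains a minimal left ideal, and all minimal left ideals have the same size. Let $\M$ be one of them.\\
i) $E\xi=\M$ for every $\xi\in\M$, and $\M$ contains an idempotent.\\
ii) If $u\in\M$ is an idempotent, then $\xi u=\xi$ for all $\xi\in\M$, and $u\M$ is a group with identity $u$, called the \emph{Ellis group}.\\
iii) For $D\subseteq u\M$, let $\cl_\tau(D)$ consist of those $g\in u\M$ for which there are nets $(\sigma_i)$ in $G$ and $(d_i)$ in $D$ with $\sigma_i\to u$ and $\sigma_id_i\to g$. This is the closure operator of a topology on $u\M$, called the \emph{$\tau$-topology}.\\
iv) Up to a group isomorphism which is a $\tau$-homeomorphism, $u\M$ is independent of the choice of $\M$ and $u$ in $E$.
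\end{fct}

It is convenient to write (iii) without nets. For $D\subseteq u\M$, put
\[
\Gamma(D):=\cl\{(\eta,\eta d):\eta\in E,\ d\in D\}\subseteq E\times E.
\]
Since $\eta\mapsto(\eta,\eta d)$ is continuous, letting $\eta$ range only over $G$ gives the same closure. Hence, for $g\in u\M$,
\begin{equation}\label{eq:tau}
g\in\cl_\tau(D)\iff (u,g)\in\Gamma(D).
\end{equation}
The set $\Gamma(D)$ is closed and is preserved by $(\alpha,\beta)\mapsto(\eta\alpha,\eta\beta)$ for $\eta\in G$. By continuity in $\eta$, it is preserved by this map for every $\eta\in E$.

From model theory we need the usual existence theorem for saturated and homogeneous models (see \cite[Chapter 10]{Ho}).

\begin{fct}\label{fct:models}
Any two models of $T$ embed elementarily in a common good model. There is a good, $|T|^+$-saturated model of size at most $2^{|T|}$, and it embeds elementarily in every monster model.
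\end{fct}

From now on, $\bar a$ and $\bar b$ are finite tuples, and $\varphi(\bar x,\bar y)$ is a formula without parameters. Automorphisms act on types by
\[
\varphi(\bar x,\bar a)\in\sigma(p)\iff\varphi(\bar x,\sigma^{-1}(\bar a))\in p.
\]
Say that two maps $f,f'\colon S_X(M)\to S_X(M)$ \emph{agree over} a tuple $\bar a$ from $M$ if $f(q)$ and $f'(q)$ have the same restriction to $\bar a$ for every $q$. A basic open set of $S_X(M)^{S_X(M)}$ is given by finitely many formulas, so we have

\begin{rem}\label{rem:local}
For every basic open set $U\subseteq S_X(M)^{S_X(M)}$ there is $\bar a$ in $M$ such that any map which agrees over $\bar a$ with a member of $U$ belongs to $U$.
\end{rem}

\section{The idempotent attached to a submodel}\label{sec:idempotent}

In this section we prove Proposition \ref{prop:corner}. Fix good models $M\prec N$, and let $r\colon S_X(N)\to S_X(M)$ be the restriction map. It is continuous and onto.

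Let $A\subseteq N$ be finite. By saturation, $\tp(A/A\cap M)$ is realized in $M$. So, by homogeneity of $N$, there is $\sigma_A\in\aut(N)$ which fixes $A\cap M$ pointwise and satisfies $\sigma_A^{-1}[A]\subseteq M$. Order the sets $A$ by inclusion, and choose a subnet $(\sigma_i)$ of $(\sigma_A)$ converging to some $e\in E_N$. Thus
\begin{equation}\label{eq:e}
\varphi(\bar x,\bar a)\in e(p)\iff \varphi(\bar x,\sigma_i^{-1}(\bar a))\in p\ \text{ for all large } i.
\end{equation}

\begin{lem}\label{lem:section}
There is a map $s\colon S_X(M)\to S_X(N)$ with $sr=e$ and $rs=\id$. In particular, $e^2=e$, $re=r$ and $es=s$.
\end{lem}

\begin{proof}
For any $\bar a$ in $N$, the tuple $\sigma_i^{-1}(\bar a)$ eventually lies in $M$. So, by (\ref{eq:e}), $e(p)$ depends only on $r(p)$, which means that $e=sr$ for some $s$. If $\bar a$ is in $M$, then eventually $\sigma_i^{-1}(\bar a)=\bar a$. So $re=r$, that is, $rsr=r$. As $r$ is onto, $rs=\id$.
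\end{proof}

Define $\Phi\colon E_N\to S_X(M)^{S_X(M)}$ by
\[
\Phi(\eta):=r\eta s.
\]
This map is continuous, because $\eta\mapsto r(\eta(s(q)))$ is continuous for each fixed $q$. (No continuity of $s$ is involved.) Lemma \ref{lem:section} gives, for all $\eta,\xi\in E_N$,
\begin{equation}\label{eq:phi}
\Phi(\eta e\xi)=\Phi(\eta)\Phi(\xi),\qquad \Phi(e\eta)=\Phi(\eta e)=\Phi(\eta),\qquad s\Phi(\eta)r=e\eta e.
\end{equation}

\begin{lem}\label{lem:onto}
$\Phi[E_N]=E_M$.
\end{lem}

\begin{proof}
Since $s(q)$ extends $q$, we have the following.
\begin{itemize}
\item[($*$)] If $\sigma\in\aut(N)$, $\rho\in\aut(M)$, $\bar a$ is in $M$, and $\sigma^{-1}(\bar a)=\rho^{-1}(\bar a)$, then $\Phi(\sigma)$ and $\rho$ agree over $\bar a$.
\end{itemize}
Indeed, $\varphi(\bar x,\bar a)\in r\sigma s(q)$ iff $\varphi(\bar x,\sigma^{-1}(\bar a))\in s(q)$ iff $\varphi(\bar x,\rho^{-1}(\bar a))\in q$.

($\supseteq$) Let $\rho\in\aut(M)$. For each $\bar a$ in $M$, homogeneity of $N$ provides $\sigma$ as in ($*$). By Remark \ref{rem:local}, $\rho$ lies in the closure of $\Phi[E_N]$. This set is compact, so it contains every such $\rho$, and hence all of $E_M$.

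($\subseteq$) By continuity, it is enough to show that $\Phi(\sigma)\in E_M$ for $\sigma\in\aut(N)$. Take a basic open neighborhood $U$ of $\Phi(\sigma)$, and $\bar a$ as in Remark \ref{rem:local}. We have $\Phi(\sigma)=\Phi(\sigma e)=\lim_i\Phi(\sigma\sigma_i)$. So we can choose $i$ such that $\Phi(\sigma\sigma_i)\in U$ and $\bar b:=\sigma_i^{-1}(\sigma^{-1}(\bar a))$ lies in $M$. By homogeneity of $M$, some $\rho\in\aut(M)$ maps $\bar b$ to $\bar a$. Applying ($*$) to $\sigma\sigma_i$ and $\rho$, we get $\rho\in U$. As $U$ was arbitrary, $\Phi(\sigma)\in E_M$.
\end{proof}

The next corollary is the precise form of Proposition \ref{prop:corner}.

\begin{cor}\label{cor:corner}
i) $\Phi$ restricts to a semigroup isomorphism $eE_Ne\to E_M$.\\
ii) The minimal left ideals of $E_M$ are exactly the sets $\Phi[\M]$, where $\M$ is a minimal left ideal of $E_N$.
\end{cor}

\begin{proof}
i) Given Lemma \ref{lem:onto}, the three identities in (\ref{eq:phi}) show, in turn, that this restriction is multiplicative, surjective and injective.

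ii) For every $\xi\in E_N$ we have $E_M\Phi(\xi)=\Phi[E_Ne\xi]$. If $\xi\in\M$, the right-hand side is $\Phi[\M]$. So $\Phi[\M]$ is a left ideal generated by each of its elements, and is therefore minimal. Conversely, a minimal left ideal of $E_M$ has the form $E_M\Phi(\xi)$. It contains, and so equals, $\Phi[\M]$ for any minimal left ideal $\M\subseteq E_Ne\xi$.
\end{proof}

\section{Boundedness and absoluteness of the Ellis group}\label{sec:group}

We keep the notation of Section \ref{sec:idempotent}. First we compare the Ellis groups over $M$ and $N$ as abstract groups, and then we compare their topologies.

Choose a minimal left ideal $\M\subseteq E_Ne$ and an idempotent $w\in\M$. Put $u:=ew\in\M$. Since $we=w$, we have $u^2=u=ue$, and clearly
\[
u\M\subseteq eE_Ne.
\]
By Corollary \ref{cor:corner}, $\N:=\Phi[\M]$ is a minimal left ideal of $E_M$, and $v:=\Phi(u)$ is an idempotent in it. By (\ref{eq:phi}), $\Phi[u\M]=\Phi[ue\M]=v\N$. Hence, by Corollary \ref{cor:corner}(i), $\Phi$ restricts to a group isomorphism $u\M\to v\N$.

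\begin{prop}\label{prop:tau}
This isomorphism is a homeomorphism in the $\tau$-topologies.
\end{prop}

\begin{proof}
Let $D\subseteq u\M$ and $g\in u\M$. By (\ref{eq:tau}), we have to show that
\[
(u,g)\in\Gamma(D)\iff(v,\Phi(g))\in\Gamma(\Phi[D]).
\]
For $d\in D$ we have $ed=d=de$, so $\Phi(\eta d)=\Phi(\eta)\Phi(d)$ for all $\eta\in E_N$. Since $\Phi$ maps onto $E_M$, and a continuous map of compact Hausdorff spaces commutes with closure, it follows that
\[
(\Phi\times\Phi)[\Gamma(D)]=\Gamma(\Phi[D]).
\]
This proves ($\rightarrow$).

For ($\leftarrow$), the same equality gives $(\alpha,\beta)\in\Gamma(D)$ with $\Phi(\alpha)=\Phi(u)$ and $\Phi(\beta)=\Phi(g)$. By the last identity in (\ref{eq:phi}), $(e\alpha e,e\beta e)=(u,g)$. We saw in Section \ref{sec:prelim} that left multiplication by $e$ preserves $\Gamma(D)$. So does right multiplication by $e$, as it is continuous and sends $(\eta,\eta d)$ to $(\eta e,(\eta e)d)$. Therefore $(u,g)\in\Gamma(D)$.
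\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:group}]
By Proposition \ref{prop:tau} and Fact \ref{fct:ellis}(iv), the Ellis group with its $\tau$-topology is unchanged on passing from a good model to a good elementary extension. By Fact \ref{fct:models}, it is the same for all good models.

To bound its size, compute it over a good model $M$ with $|M|\leq 2^{|T|}$. For each pair $\bar a\equiv\bar b$ of finite tuples in $M$, pick one automorphism of $M$ mapping $\bar b$ to $\bar a$. Any $\rho\in\aut(M)$ agrees over any given $\bar a$ with one of these automorphisms, so they are dense in $E_M$ by Remark \ref{rem:local}. There are at most $2^{|T|}$ of them. A Hausdorff space with a dense subset of size $\lambda$ has at most $2^{2^\lambda}$ points, so $|E_M|\leq\beth_3(|T|)$. Finally, $\beth_3(|T|)<\kappa$ for every strong limit $\kappa>|T|$.
\end{proof}

Theorem \ref{thm:group} applies to $S_{\bar\alpha}(\C):=S_{\tp(\bar\alpha/\emptyset)}(\C)$ for any fixed tuple $\bar\alpha$. In \cite{KPR} one takes instead an enumeration $\bar c$ of $\C$, so the type changes with the model. For completeness we include the reduction of this case to the theorem, following \cite{KNS}.

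\begin{cor}
The Ellis group of $S_{\bar c}(\C)$ has size at most $\beth_3(|T|)$ and, as a group with the $\tau$-topology, is independent of $\C$.
\end{cor}

\begin{proof}
Let $\bar m$ enumerate the small model from Fact \ref{fct:models}, viewed as a subtuple of $\bar c$. Restriction of variables $\pi\colon S_{\bar c}(\C)\to S_{\bar m}(\C)$ is a flow epimorphism. Like any flow epimorphism, it induces a continuous epimorphism $\pi_*$ of Ellis semigroups, given by $\pi_*(\eta)\pi=\pi\eta$, which sends each $\sigma\in\aut(\C)$ to $\sigma$.

Let $p\in S_{\bar c}(\C)$, and let $\bar x_0$ be a finite tuple of its variables. Every finite tuple in $\C$ has the same type as a tuple from $\bar m$. So, by compactness, there are $q\in S_{\bar m}(\C)$ and variables $\bar x_1$ such that $p|_{\bar x_0}=q|_{\bar x_1}$ up to renaming. The equality $\eta(p)|_{\bar x_0}=\pi_*(\eta)(q)|_{\bar x_1}$ holds when $\eta$ is an automorphism, hence for all $\eta$ by continuity. Thus $\pi_*$ is injective. It is then a homeomorphism and a semigroup isomorphism respecting $\aut(\C)$, so it preserves Ellis groups and their $\tau$-topologies. Now apply Theorem \ref{thm:group} to $X=\tp(\bar m/\emptyset)$.
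\end{proof}

\section{Boundedness and absoluteness of minimal left ideals}\label{sec:ideals}

Here we prove Theorem \ref{thm:ideals}. Let $\autf_L(\C)$ be the group generated by the automorphisms fixing some small elementary submodel of $\C$ pointwise, and let $\Ls$ be its orbit equivalence relation on finite tuples. We use the following standard properties (see \cite{CLPZ} or \cite[Subsection 1.3]{KPR}).

\begin{fct}\label{fct:lascar}
The index of $\autf_L(\C)$ in $\aut(\C)$ is at most $2^{|T|}$. On each finite product of sorts, $\Ls$ is the finest invariant equivalence relation with boundedly many classes. Whether $\bar a\Ls\bar b$ depends only on $\tp(\bar a\bar b/\emptyset)$, and not on $\C$.
\end{fct}

Fix a good, $|T|^+$-saturated model $M$ of size at most $2^{|T|}$. Given a monster model $\C$, we may assume that $M\prec\C$, and we take $r,s,e,\Phi$ from Section \ref{sec:idempotent} with $N=\C$. Note that $M$ meets every $\Ls$-class, as it realizes all finitary types over one of its elementary submodels.

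For $K=M$ or $K=\C$, let $I_K$ be the set of \emph{Lascar invariant} types in $S_X(K)$. These are the types containing $\varphi(\bar x,\bar a)\leftrightarrow\varphi(\bar x,\bar b)$ for all $\varphi$ and all $\bar a\Ls\bar b$ in $K$. The set $I_M$ does not depend on $\C$. The following criterion comes from \cite{KNS}; we give a direct proof.

\begin{lem}\label{lem:criterion}
Let $\M$ be a minimal left ideal of $E_\C$.\\
i) If $\M$ is bounded, then $\im(\xi)\subseteq I_\C$ for all $\xi\in\M$.\\
ii) If $\im(\eta)\subseteq I_\C$ for some $\eta\in E_\C$, then $|\M|\leq\beth_3(|T|)$.
\end{lem}

\begin{proof}
i) Fix $p\in S_X(\C)$ and $\varphi$. Declare $\bar a$ and $\bar b$ equivalent if $\varphi(\bar x,\bar a)\leftrightarrow\varphi(\bar x,\bar b)$ belongs to $\xi(p)$ for all $\xi\in\M$. This equivalence relation is invariant and has at most $2^{|\M|}<\kappa$ classes. So it is coarser than $\Ls$.

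ii) The group $\autf_L(\C)$ fixes $\eta$, so the orbit $\aut(\C)\eta$ has size at most $2^{|T|}$. Its closure $E_\C\eta$ has size at most $\beth_3(|T|)$ and contains a minimal left ideal.
\end{proof}

\begin{lem}\label{lem:invariant}
$r[I_\C]\subseteq I_M$, $s[I_M]\subseteq I_\C$, and $e$ fixes $I_\C$ pointwise.
\end{lem}

\begin{proof}
The first inclusion is clear. For the second, suppose that $r(p)\in I_M$ and $\bar a\Ls\bar b$ in $\C$. For large $i$, the tuples $\sigma_i^{-1}(\bar a)$ and $\sigma_i^{-1}(\bar b)$ lie in $M$ and are $\Ls$-equivalent. By (\ref{eq:e}), each formula $\varphi(\bar x,\bar a)\leftrightarrow\varphi(\bar x,\bar b)$ belongs to $e(p)=s(r(p))$.

Finally, if $p\in I_\C$, then $p$ and $e(p)$ are Lascar invariant and have the same restriction to $M$. As $M$ meets every $\Ls$-class, they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ideals}]
i) Let $\eta\in E_\C$. By Lemma \ref{lem:invariant}, if $\im(\eta)\subseteq I_\C$, then $\im(\Phi(\eta))\subseteq I_M$. In turn, if $\im(\Phi(\eta))\subseteq I_M$, then the image of $e\eta e=s\Phi(\eta)r$ is contained in $I_\C$. So, by Lemmas \ref{lem:onto} and \ref{lem:criterion}, the minimal left ideals of $E_\C$ are bounded exactly when some element of $E_M$ has its image in $I_M$, and then their size is at most $\beth_3(|T|)$. This condition does not mention $\C$.

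ii) Let $\C$ be any monster model, and $\M$ a minimal left ideal of $E_\C$. It is bounded by (i). By Lemmas \ref{lem:criterion} and \ref{lem:invariant}, $e\xi=\xi$ for all $\xi\in\M$. Hence, by (\ref{eq:phi}), $\Phi$ is multiplicative on $\M$. It is also injective on $\M$: for an idempotent $w\in\M$ and any $\xi\in\M$,
\[
s\Phi(\xi)rw=e\xi ew=\xi w=\xi.
\]
So $\M\cong\Phi[\M]$. By Corollary \ref{cor:corner}(ii), the minimal left ideals of $E_\C$ are, up to semigroup isomorphism, exactly those of $E_M$. This applies to both $\C_1$ and $\C_2$.
\end{proof}

\end{document}
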